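\documentclass[letterpaper,12pt]{amsart}

\usepackage[margin=1.14in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\sS}{\mathscr S}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\gr}{\mathsf b}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bF}{\mathbf F}
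\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Vir}{\operatorname{Vir}}

\title{A short construction of relative Virasoro operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,D)$ be a smooth projective pair. Guo, Wu and You showed that
the logarithmic Virasoro operators of $(X,D)$ can be corrected by
matrices depending only on $D$ and its normal bundle so that, if $D$
satisfies the Virasoro conjecture, the resulting relative constraints
are equivalent to the absolute constraints for $X$. We give a shorter
proof of their theorem, including the commutation relations. The
corrections come from the Leibniz rule and the projection formula, and
the cap is inverted by the formal inverse function theorem. The proof
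also shows that, under the same hypothesis, the corrections are unique.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The absolute theory and its Virasoro operators}

Throughout, $X$ is a smooth complex projective variety and $d=\dim X$.
Cohomology has complex coefficients and curve classes are integral.
We follow the Koszul sign rule, write $|\cdot|$ for parity, and take
derivatives from the left.

Fix a Hodge-homogeneous basis $\{\phi_a\}$ of $H^*(X)$, and define
$\{\phi^a\}$ by $\int_X\phi^a\phi_b=\delta_{ab}$. With variables
$t_m^a$ of parity $|\phi_a|$, put $t_m=\sum_at_m^a\phi_a$ and
$\bt=\sum_{m\ge0}t_m\psi^m$. The descendant potential of $X$ is
\[
 Z^X(\bt)=\exp\sum_{g,n,\beta}\frac{\hbar^{g-1}Q^\beta}{n!}
 \int_{[\overline{\mathcal M}_{g,n}(X,\beta)]^{\vir}}
 \prod_{l=1}^n\Bigl(\sum_m\psi_l^m\ev_l^*t_m\Bigr).
\]
For $\alpha=\sum_a\alpha^a\phi_a$, where the $\alpha^a$ may be
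functions, set
\[
 \partial_m(\alpha)=\sum_a\alpha^a\frac{\partial}{\partial t_m^a}
 \quad(m\ge0),\qquad \partial_m(\alpha)=0\quad(m<0).
\]
Let $\widetilde t_m=t_m-\delta_{m,1}1_X$, let $\rho$ be multiplication
by $c_1(X)$, and let $\gr$ act on $H^{p,q}(X)$ as $p+(1-d)/2$. Write
$[x]^k_j$ for the coefficient of $z^j$ in $\prod_{l=0}^k(z+x+l)$.
The operators of Eguchi, Hori, Xiong and Katz \cite{EHX,EJX} are, for
$k\ge-1$,
\begin{equation}\label{eq:L}
\begin{aligned}
 L_k^X={}&\sum_{m\ge0}\sum_{j=0}^{k+1}
   \partial_{m+k-j}\bigl(\rho^j[m+\gr]^k_j\,\widetilde t_m\bigr)\\
 &+\frac\hbar2\sum_{\substack{m,n,j\ge0\\m+n+j=k-1}}(-1)^{m+1}\sum_a
   \partial_m\bigl([-m-\gr]^k_j\,\rho^j\phi_a\bigr)\,\partial_n(\phi^a)\\
 &+\frac1{2\hbar}\int_Xt_0\,\rho^{k+1}t_0+\delta_{k,0}\,\varepsilon^X,
\end{aligned}
\end{equation}
with $\varepsilon^X=\frac1{48}\int_X\bigl((3-d)c_d(X)-2c_1(X)c_{d-1}(X)\bigr)$.
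This is the formula of \cite[Section~1.1]{GWY}, rewritten by means of
$\sum_a\phi_a\otimes\rho^j\phi^a=\sum_a\rho^j\phi_a\otimes\phi^a$.
By \cite[Theorem~2.2]{Get},
\begin{equation}\label{eq:bracket}
 [L_k^X,L_l^X]=(k-l)L_{k+l}^X.
\end{equation}
The Virasoro conjecture for $X$, denoted $\Vir(X)$, says that
$L_k^XZ^X=0$ for all $k\ge-1$.

The conjecture is known for a point \cite{Kon}, for targets with
semisimple quantum cohomology \cite{Giv,Tel}, and for curves
\cite{OP2}. Coates, Givental and Tseng \cite{CGT} proved that it passes
between a toric bundle and its base. Proofs have recently been
announced for complete intersections \cite{OAI} and for arbitrary $X$
\cite{LW}; the authors of the latter state that they have not yet
verified it. We use no result of these two preprints.

\subsection{The relative theory}

Let $i:D\hookrightarrow X$ be a smooth connected divisor with normal
bundle $N$, and put $\nu=c_1(N)$. Choose bases $\{\delta_c\}$ and
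$\{\delta^c\}$ of $H^*(D)$ as above, and let $\Bbbk=\C((\hbar))$.
The boundary state space $\cH=\bigoplus_n\cH_n$ is the free
supercommutative $\Bbbk$-algebra on generators $p_{\mu,c}$ of contact
degree $\mu\ge1$ and parity $|\delta_c|$. For a relative condition
$\lambda=((\mu_1,\delta_{c_1}),\ldots,(\mu_\ell,\delta_{c_\ell}))$ we write
\[
\begin{gathered}
 |\lambda|=\sum_j\mu_j,\qquad \ell(\lambda)=\ell,\qquad
 \mathfrak m_\lambda=\hbar^\ell\prod_j\mu_j,\qquad
 p_\lambda=p_{\mu_1,c_1}\cdots p_{\mu_\ell,c_\ell},\\
 \lambda^\vee=((\mu_\ell,\delta^{c_\ell}),\ldots,(\mu_1,\delta^{c_1})).
\end{gathered}
\]
The index $\lambda$ always runs over a set of conditions for which the
$p_\lambda$ form a basis of $\cH$.

Brackets denote the relative invariants of \cite{Li1,Li2}, with
labelled relative markings. Domains may be disconnected, unless the
bracket carries the superscript $\circ$. The symbol $e^{\bt}$ stands
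for $n$ ordinary insertions of $\bt$, summed over $n$ with weight
$1/n!$. The relative potential is
\[
 \bZ^{X/D}(\bt)=\sum_{g,\beta,\lambda}
 \frac{\hbar^{g-1}Q^\beta}{|\Aut(\lambda)|}
 \bigl\langle e^{\bt}\bigm|\lambda\bigr\rangle^{X/D}_{g,\beta}\,p_\lambda.
\]
For a $\Z$-graded super vector space $U$ over $\Bbbk$, let $\Gamma_XU$
be the space of series
\[
 \bF=\sum_{\beta\in H_2(X,\Z)}Q^\beta\bF_\beta,\qquad
 \bF_\beta\in U_{D\cdot\beta}[[\bt]],
\]
in which only finitely many $\beta$ occur below any given ample degree.
Thus $\bZ^{X/D}$ is an even element of $\Gamma_X\cH$.

Let $\bv=\sum_mv_m\psi^m$ be a descendant input on $D$. For $m\ge0$ and
homogeneous $\gamma\in H^*(D)$, the rubber invariants of $(D,N)$
\cite[Section~1.5]{MP} define the matrix
\[
 P_{m,\gamma}(p_\lambda)=(-1)^{|\gamma||p_\lambda|}\,\mathfrak m_\lambda
 \sum_{g,\beta,\lambda'}\frac{\hbar^{g-1}Q^\beta}{|\Aut(\lambda')|}
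 \bigl\langle\lambda^\vee\bigm|e^{\bv},\gamma\psi^m\bigm|\lambda'
 \bigr\rangle^{\sim}_{g,\beta}\,p_{\lambda'},
\]
where $\beta\in H_2(D,\Z)$. It acts on $\Gamma_X\cH$ through the
substitution
\begin{equation}\label{eq:subst}
 \bv=i^*\bt,\qquad Q^\beta\longmapsto Q^{i_*\beta}.
\end{equation}
Following \cite[Remark~2.5]{GWY}, set
\[
 \sS_{X/D}=\bigl\{\bF\in\Gamma_X\cH:\
 \partial_m(i_*\gamma)\bF=P_{m,\gamma}\bF\text{ for all }m,\gamma\bigr\}.
\]

If $D$ has components $D_1,\ldots,D_r$, then $\cH$ is the tensor product
of their state spaces and contact degrees lie in $\Z^r$. For
$\gamma\in H^*(D_\sigma)$, the matrix $P_{m,\gamma}$ is that of
$D_\sigma$, acting on the $\sigma$th factor.

\subsection{Relative Virasoro operators}

Let $L_k^{X/D,\log}$ be given by \eqref{eq:L} with the Chern classes of
$T_X(-\log D)$ in place of those of $T_X$. We write $\rho^{\log}$ and
$\varepsilon^{X/D,\log}$ for the new $\rho$ and $\varepsilon^X$. When
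$X$ is a curve, these operators annihilate $\bZ^{X/D}$, by Okounkov and
Pandharipande \cite{OP2}; see \cite{HJKLTW} for orbifold curves. In
higher dimensions they need a correction that mixes the relative
conditions. Our purpose is to give a short proof of the main theorem of
Guo, Wu and You, which supplies it.

\begin{thm}[{\cite[Theorem~1.4]{GWY}}]\label{thm:main}
Let $D\subset X$ be a smooth divisor whose components
$i_\sigma:D_\sigma\hookrightarrow X$, $1\le\sigma\le r$, have normal
bundles $N_\sigma$. There are operators $L_k^{X/D}$, $k\ge-1$, on
$\Gamma_X\cH$ such that the following hold.
\begin{enumerate}
\item We have
\[
 L_k^{X/D}=L_k^{X/D,\log}
 +\sum_{\sigma=1}^r\Delta L_k^{D_\sigma,N_\sigma}(i_\sigma^*\bt),
\]
where $\Delta L_k^{D_\sigma,N_\sigma}(\bv)$ is a matrix on the state
space of $D_\sigma$ that depends only on $(D_\sigma,N_\sigma)$. Its
entries are formal series in $\bv$, $\hbar$ and the Novikov variables
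of $D_\sigma$.
\item The space $\sS_{X/D}$ contains $\bZ^{X/D}$. If $\Vir(D_\sigma)$
holds for all $\sigma$, then $\sS_{X/D}$ is stable under every
$L_k^{X/D}$, and on this space
\[
 [L_k^{X/D},L_l^{X/D}]=(k-l)L_{k+l}^{X/D}\qquad(k,\,l,\,k+l\ge-1).
\]
\item If $\Vir(D_\sigma)$ holds for all $\sigma$, then $\Vir(X)$ holds
if and only if $L_k^{X/D}\bZ^{X/D}=0$ for all $k\ge-1$.
\end{enumerate}
\end{thm}

The outline of the proof is due to \cite{GWY}. Deformation to the normal
cone gives a cap operator $\sC$ carrying $\bZ^{X/D}$ to $Z^X$, and one
pulls $L_k^X$ back along $\sC$. We also take from that paper the
derivation of $\bZ^{X/D}\in\sS_{X/D}$, the idea of applying \cite{CGT}
to a $\PP^1$-bundle over $D$ regarded as a test pair, and the formal
deduction of (2) and (3) from an intertwining relation. All of these
steps are proved again below. The simplifications are in the rest of
the argument, which makes up most of \cite[Section~2]{GWY}.

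\emph{Locality.} In \cite{GWY} the operators of $X$, of $(X,D)$ and of
the cap are compared on the degenerating family, and their difference
is evaluated in terms of rubber invariants. This uses the logarithmic
tangent bundle of the family, the diagonal of the cap and the adjoints
of the rubber matrices. For the theorem it is enough to know that
$L_k^X\sC-\sC L_k^{X/D,\log}$ is a matrix depending only on $(D,N)$. We
deduce this from $\rho=\rho^{\log}+i_*i^*$ and the Leibniz rule,
directly on all of $\sS_{X/D}$ (Proposition~\ref{prop:local}). No
cancellation between terms has to be checked.

\emph{Inverting the cap.} The inversion in \cite{GWY}, like those of
\cite{MP,HLR}, orders weighted partitions to make a matrix of
multi-point invariants triangular. We observe that, to leading order in
$\hbar$, the normalized cap is an algebra homomorphism sending the
generators to formal coordinates, up to constants
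(Lemma~\ref{lem:fiber}). The idea of starting from an invertible
linearization of the cap also appears in \cite{OAI}.

\emph{Identities for the cap.} The same lemma shows that an identity
between matrices depending only on $(D,N)$ can be checked on the
potential of a single pair (Corollary~\ref{cor:test}). This gives both
identities that we need for $\sC$. In \cite{GWY} one of them requires
a further degeneration and the other a second reconstruction operator.

Under $\Vir(D)$ the correction is unique (Corollary~\ref{cor:unique}),
so our operators are then those of \cite{GWY}. We do not recover the
explicit rubber formula of that paper, and we do not treat its
separate theorems on semistable degenerations and Enriques surfaces.

\subsection{Organization of the paper}
Section~\ref{sec:construction} lists the published results that we use
and proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} evaluates
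the correction in two cases.

\section{Construction of the operators}\label{sec:construction}

We assume that $D$ is connected, except in the last step of the proof
of Theorem~\ref{thm:main}.

\subsection{Local matrices and the cap}\label{subsec:setup}

\begin{defn}
Let $U,W$ be $\Z$-graded super vector spaces over $\Bbbk$. A
\emph{local matrix} $M:U\to W$ for $(D,N)$ is a formal sum
\[
 M=\sum_{\beta,I}Q^\beta\bv^IM_{\beta,I}.
\]
Here $\beta$ runs over the effective classes of $D$, including $0$,
$\bv^I$ runs over the monomials in the coordinates $v_m^c$ of $\bv$, and
$M_{\beta,I}$ is a $\Bbbk$-linear map sending each $U_n$ to
$W_{n+\nu\cdot\beta}$.
\end{defn}

Fix an ample divisor $\omega$ on $D$, and call $\omega\cdot\beta+\deg\bv^I$
the \emph{order} of $Q^\beta\bv^I$. It is a nonnegative integer, and is
zero only for the constant term. There are finitely many effective
classes of bounded degree, so local matrices can be composed. The
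definition does not mention $X$. For every pair $(X,D)$ with normal
bundle $N$, the substitution \eqref{eq:subst} turns $M$ into a map
$\Gamma_XU\to\Gamma_XW$, compatibly with composition. For instance,
$P_{m,\gamma}$ is a local matrix $\cH\to\cH$.

Let $Y=\PP_D(N\oplus\mathcal O_D)$, with fiber class $f$ and with
sections $D_0$ and $D_\infty$ of normal bundles $N^\vee$ and $N$.
Pullbacks from $D$ to $Y$ are left implicit. We use $D_\infty$ to write
$H_2(Y,\Z)=H_2(D,\Z)\oplus\Z f$. Let $\bs$ be a second descendant input
on $D$, and define the cap and the tube by
\begin{align*}
 \sC(p_\lambda)&=\mathfrak m_\lambda\sum_{g,\beta}\hbar^{g-1}Q^\beta
 \bigl\langle\lambda^\vee\bigm|e^{\bv+[D_\infty]\bs}
 \bigr\rangle^{Y/D_0}_{g,\,\beta+|\lambda|f},\\
 \sU(p_\lambda)&=\mathfrak m_\lambda\sum_{g,\beta,\lambda'}
 \frac{\hbar^{g-1}Q^\beta}{|\Aut(\lambda')|}
 \bigl\langle\lambda^\vee\bigm|e^{\bv+[D_\infty]\bs}\bigm|\lambda'
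 \bigr\rangle^{Y/D_0\cup D_\infty}_{g,\,\beta+|\lambda|f}\,p_{\lambda'}.
\end{align*}
Let $\cK$ be the graded space with $\cK_n=\Bbbk[[\bs]]$ for every
$n\in\Z$. Then $\Gamma_X\cK$ consists of all Novikov series with
coefficients in $\Bbbk[[\bt,\bs]]$. We regard $\sC$ as an even local
matrix $\cH\to\cK$, placing the coefficient of $Q^\beta$ in
$\sC(p_\lambda)$ in degree $|\lambda|+\nu\cdot\beta$.

Besides \eqref{eq:bracket}, the proof uses five published results, all
of which are also used in \cite{GWY}.

\begin{enumerate}
\item[(F1)] \emph{Degeneration} \cite{Li2}. For the deformation to the
normal cone $X\rightsquigarrow X\cup_{D=D_0}Y$, the input $\bt+i_*\bs$
specializes to $\bt$ on $X$ and to $i^*\bt+[D_\infty]\bs$ on $Y$. The
degeneration formulas for $X$ and for the pair $(X,D)$ read
\[
 Z^X(\bt+i_*\bs)=\sC\,\bZ^{X/D}(\bt),\qquad
 \bZ^{X/D}(\bt+i_*\bs)=\sU\,\bZ^{X/D}(\bt).
\]

\item[(F2)] \emph{Rigidification} \cite[Section~1.5.3, Lemma~2]{MP}.
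In each genus and class,
\[
 \bigl\langle\lambda\bigm|e^{\bv},[D_\infty]\gamma\psi^m\bigm|\lambda'
 \bigr\rangle^{Y/D_0\cup D_\infty}
 =\bigl\langle\lambda\bigm|e^{\bv},\gamma\psi^m\bigm|\lambda'
 \bigr\rangle^{\sim}.
\]

\item[(F3)] \emph{Product rule} \cite{AF}. An invariant of a smooth pair
with a given disconnected domain type is the product of the invariants
of its connected components.

\item[(F4)] \emph{A fiber integral.} Let $\{D',D''\}=\{D_0,D_\infty\}$.
For $0\le m\le\mu-1$,
\[
 \bigl\langle[D'']\gamma\psi^m\bigm|(\mu,\gamma')
 \bigr\rangle^{\circ,Y/D'}_{0,\mu f}
 =\frac{\delta_{m,\mu-1}}{\mu!}\int_D\gamma\gamma'.
\]
Indeed, by \cite[Section~1.2]{MP} the moduli space is a bundle over $D$
of relative virtual dimension $\mu$, with fiber the corresponding space
for $(\PP^1,\mathrm{pt})$. So $[D'']\psi^m$ pushes forward to zero if
$m<\mu-1$. For $m=\mu-1$ it pushes forward to an invariant of
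$(\PP^1,\mathrm{pt})$, which equals $1/\mu!$ by \cite{OP1}.

\item[(F5)] \emph{Toric bundles} \cite{CGT}. The Virasoro conjecture
holds for the total space of a toric bundle if and only if it holds for
the base. In particular $\Vir(D)$ implies $\Vir(Y)$.
\end{enumerate}

Define $\partial^{\bv}_m(\gamma)$ and $\partial^{\bs}_m(\gamma)$ like
$\partial_m$, using the variables $\bv$ and $\bs$. Apply
$\partial^{\bs}_m(\gamma)$ to the second formula of (F1) and put $\bs=0$.
By (F2) the result is
$\partial_m(i_*\gamma)\bZ^{X/D}=P_{m,\gamma}\bZ^{X/D}$, the sign in
$P_{m,\gamma}$ coming from moving the derivative past $\lambda^\vee$.
Hence
\begin{equation}\label{eq:ZinS}
 \bZ^{X/D}\in\sS_{X/D}.
\end{equation}

\subsection{Fiber classes of the cap}

\begin{lem}\label{lem:fiber}
Let $\{D',D''\}=\{D_0,D_\infty\}$ and $n\ge0$. For any homogeneous
basis $\{\delta_c\}$, the series
\[
 T_\lambda(\bs)=\sum_g\hbar^{g-1}
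 \bigl\langle e^{[D'']\bs}\bigm|\lambda\bigr\rangle^{Y/D'}_{g,|\lambda|f}
 \in\Bbbk[[\bs]]
\]
with $|\lambda|=n$ are linearly independent over $\Bbbk$.
\end{lem}

\begin{proof}
Put
$x_{\mu,c}=\langle e^{[D'']\bs}\mid(\mu,\delta_c)\rangle^{\circ,Y/D'}_{0,\mu f}
\in\C[[\bs]]$, and expand $\hbar^{\ell(\lambda)}T_\lambda$ by (F3).
Every component of the domain maps to a fiber. Those without relative
markings have class zero, and together give the invertible factor
$T_\varnothing$. A component of genus $g$ with $l\ge1$ relative markings
has weight $\hbar^{g-1+l}$, and this exponent is positive unless
$(g,l)=(0,1)$. Therefore
\[
 \hbar^{\ell(\lambda)}T_\lambda/T_\varnothing\in
 x_{\mu_1,c_1}\cdots x_{\mu_\ell,c_\ell}+\hbar\,\C[[\hbar,\bs]].
\]
A nontrivial $\Bbbk$-linear relation among these series can be scaled
to have coefficients in $\C[[\hbar]]$, not all divisible by $\hbar$.
Setting $\hbar=0$ then gives a nonzero supercommutative polynomial that
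vanishes on the $x_{\mu,c}$ with $\mu\le n$.

No such polynomial exists. By (F4), the linear part of $x_{\mu,c}$ is
\[
 \frac1{\mu!}\int_Ds_{\mu-1}\,\delta_c
 +(\text{a linear form in }s_\mu,s_{\mu+1},\ldots).
\]
Set $s_m=0$ for $m\ge n$. By Poincar\'e duality, the linear parts with
$\mu\le n$ become a basis of the linear forms in $s_0,\ldots,s_{n-1}$.
By the formal inverse function theorem the $x_{\mu,c}-x_{\mu,c}(0)$ are
then formal coordinates. They satisfy no polynomial relation, and so
neither do their translates $x_{\mu,c}$.
\end{proof}

The pair $(Y,D_\infty)$ has divisor $D$ and normal bundle $N$, so local
matrices for $(D,N)$ act on its potential $\bT=\bZ^{Y/D_\infty}$.

\begin{cor}\label{cor:test}
\leavevmode
\begin{enumerate}
\item[(a)] There is an even local matrix $\sR:\cK\to\cH$ with $\sR\sC=1$.
\item[(b)] A local matrix $M:\cH\to W$ with $M\bT=0$ is zero.
\end{enumerate}
\end{cor}

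\begin{proof}
(a) The constant term of $\sC$ sends $p_\lambda$ to
$\mathfrak m_\lambda T_{\lambda^\vee}\in\cK_{|\lambda|}$, where $D'=D_0$.
It is injective by Lemma~\ref{lem:fiber} for the basis $\{\delta^c\}$.
Since $\Bbbk$ is a field, it has an even, degree-preserving left inverse
$\sR_0$. All terms of $1-\sR_0\sC$ have positive order, so we may take
$\sR=\sum_{j\ge0}(1-\sR_0\sC)^j\sR_0$.

(b) Since $\bT$ is even, we may assume that $M$ is even or odd. Write the
input on $Y$ as $\bv+[D_0]\bw$; its restriction to $D_\infty$ is $\bv$.
Suppose that $M\ne0$, and choose $M_{\beta,I}\ne0$ with $Q^\beta\bv^I$
of least order. The classes occurring in $\bT$ have the form
$\beta'+nf$ with $\beta'$ effective. By minimality, only the terms of
$\bT$ with $\beta'=0$ and no $\bv$ contribute to the coefficient of
$Q^{\beta+nf}\bv^I$ in $M\bT$. That coefficient is
\[
 \sum_{|\lambda|=n}\pm\frac{T_\lambda(\bw)}{|\Aut(\lambda)|}\,
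 M_{\beta,I}(p_\lambda),
\]
where now $D'=D_\infty$. It vanishes for every $n$, so
Lemma~\ref{lem:fiber} gives $M_{\beta,I}(p_\lambda)=0$ for all
$\lambda$. This is a contradiction.
\end{proof}

We fix one such $\sR$ for each $(D,N)$.

\subsection{The boundary correction}

Put $\bu=\bt+i_*\bs$. Let $L_k^{X,\bs}$ be the operator on $\Gamma_X\cK$
obtained from \eqref{eq:L} by replacing $\bt$ with $\bu$ in the
coefficients, and let
\[
 \cD_{m,\gamma}=\partial^{\bs}_m(\gamma)-\partial_m(i_*\gamma).
\]
In the coordinates $(\bu,\bs)$, the operator $L_k^{X,\bs}$ is $L_k^X$
acting on $\bu$, and $\cD_{m,\gamma}$ is a derivative in $\bs$. Hence the
$L_k^{X,\bs}$ satisfy \eqref{eq:bracket} and commute with the
$\cD_{m,\gamma}$.

Let $M:\cH\to\cK$ be a local matrix and $\alpha\in H^*(X)$, both of pure
parity. Since $\bv=i^*\bt$, for every $\bF\in\Gamma_X\cH$ we have
\begin{equation}\label{eq:leibniz}
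 \partial_m(\alpha)(M\bF)=\bigl(\partial^{\bv}_m(i^*\alpha)M\bigr)\bF
 +(-1)^{|\alpha||M|}M\,\partial_m(\alpha)\bF.
\end{equation}
Define a new local matrix by
\[
 \nabla_m(\gamma)M=\partial^{\bv}_m(\nu\gamma)M
 +(-1)^{|\gamma||M|}MP_{m,\gamma}.
\]
As $i^*i_*=\nu$, equation \eqref{eq:leibniz} gives
\begin{equation}\label{eq:nabla}
 \partial_m(i_*\gamma)(M\bF)=\bigl(\nabla_m(\gamma)M\bigr)\bF
 \qquad(\bF\in\sS_{X/D}).
\end{equation}
Like $\partial_m$, the operation $\nabla_m$ is extended linearly to
classes whose coefficients are functions of $\bv$ and $\bs$.

\begin{prop}\label{prop:local}
For each $k\ge-1$ there is an even local matrix $E_k:\cH\to\cK$,
depending only on $(D,N)$, such that
\begin{equation}\label{eq:local}
 L_k^{X,\bs}(\sC\bF)=\sC\,L_k^{X/D,\log}\bF+E_k\bF
\end{equation}
for every pair $(X,D)$ with normal bundle $N$ and every
$\bF\in\sS_{X/D}$.
\end{prop}

\begin{proof}
Apart from its scalar term, \eqref{eq:L} is a sum of multiples of
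operators
\[
 \partial_n(A\widetilde t_m),\qquad
 B(A)=\sum_a\partial_m(A\phi_a)\,\partial_n(\phi^a),\qquad
 \int_Xt_0\,At_0,
\]
where $m,n\ge0$ and $A$ is a noncommutative polynomial in $\gr$ and
$\rho$. The multiples and the polynomials do not depend on $X$. The
matching term of $L_k^{X/D,\log}$ involves the same polynomial in $\gr$
and $\rho^{\log}$, which we call $A^{\log}$.

Let $\gr_D$ act on $H^{p,q}(D)$ as $p-\frac12\dim D$. Hodge types,
adjunction and the projection formula give
\[
\begin{gathered}
 i^*\gr=\gr_D\,i^*,\qquad \gr\,i_*=i_*(\gr_D+1),\\
 i^*\rho^{\log}=c_1(D)\,i^*,\qquad \rho^{\log}i_*=i_*\,c_1(D),\qquad
 \rho=\rho^{\log}+i_*i^*.
\end{gathered}
\]
Substitute the last relation in $A$ and expand. Using the other four
and $i^*i_*=\nu$, we find
\begin{equation}\label{eq:A}
 i^*A^{\log}=A_1i^*,\qquad A^{\log}i_*=i_*A_2,\qquad
 A=A^{\log}+i_*A_3i^*,
\end{equation}
where $A_1,A_2,A_3$ are polynomials in $\gr_D$, $c_1(D)$ and $\nu$ that
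do not depend on $X$. We now check that each term contributes to
$L_k^{X,\bs}(\sC\bF)-\sC L_k^{X/D,\log}\bF$ a local matrix applied to
$\bF$.

\emph{First-order terms.} Put $\widetilde v_m=i^*\widetilde t_m$. By
\eqref{eq:A},
\begin{equation}\label{eq:y}
 A(\widetilde t_m+i_*s_m)=A^{\log}\widetilde t_m+i_*y_m,\qquad
 y_m=A_2s_m+A_3(\widetilde v_m+\nu s_m).
\end{equation}
Apply \eqref{eq:leibniz} to the first summand and \eqref{eq:nabla} to
the second. The contribution is
\begin{equation}\label{eq:E1}
 \partial^{\bv}_n(A_1\widetilde v_m)\sC+\nabla_n(y_m)\sC.
\end{equation}

\emph{Second-order terms.} Since $i_*$ and $i^*$ are adjoint,
\begin{equation}\label{eq:diag}
 \sum_a\phi_a\otimes i^*\phi^a=\sum_ci_*\delta_c\otimes\delta^c,\qquad
 \sum_ai^*\phi_a\otimes\phi^a=\sum_c\delta_c\otimes i_*\delta^c.
\end{equation}
(Pair the second factor with a class $x$: both sides give $i_*x$ in the
first identity, and $i^*x$ in the second.) With \eqref{eq:A} this yields
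\[
 B(A)=B(A^{\log})+\sum_c\partial_m(i_*A_3\delta_c)\,\partial_n(i_*\delta^c).
\]
Because $\sC$ is even, \eqref{eq:leibniz} followed by \eqref{eq:A} and
\eqref{eq:diag} gives
\begin{align*}
 &B(A^{\log})(\sC\bF)-\sC\,B(A^{\log})\bF\\
 &\quad=\sum_a\partial_m(A^{\log}\phi_a)
     \Bigl(\bigl(\partial^{\bv}_n(i^*\phi^a)\sC\bigr)\bF\Bigr)
   +\sum_a\bigl(\partial^{\bv}_m(i^*A^{\log}\phi_a)\sC\bigr)\,
     \partial_n(\phi^a)\bF\\
 &\quad=\sum_c\partial_m(i_*A_2\delta_c)
     \Bigl(\bigl(\partial^{\bv}_n(\delta^c)\sC\bigr)\bF\Bigr)
   +\sum_c\bigl(\partial^{\bv}_m(A_1\delta_c)\sC\bigr)\,
     \partial_n(i_*\delta^c)\bF.
\end{align*}
Every remaining $\bt$-derivative is in a direction in the image of
$i_*$. By \eqref{eq:nabla} and the definition of $\sS_{X/D}$, the
contribution is
\begin{equation}\label{eq:E2}
 \sum_c\Bigl(\nabla_m(A_3\delta_c)\nabla_n(\delta^c)\sC
 +\nabla_m(A_2\delta_c)\,\partial^{\bv}_n(\delta^c)\sC
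 +\bigl(\partial^{\bv}_m(A_1\delta_c)\sC\bigr)P_{n,\delta^c}\Bigr).
\end{equation}

\emph{Zero-order terms.} By \eqref{eq:y} with $m=0$ and the projection
formula,
\begin{equation}\label{eq:E0}
 \int_Xu_0\,Au_0-\int_Xt_0\,A^{\log}t_0
 =\int_D\bigl(s_0\,A_1v_0+(v_0+\nu s_0)\,y_0\bigr).
\end{equation}
The sequence $0\to T_X(-\log D)\to T_X\to i_*N\to0$ shows that
$c(T_X)=c(T_X(-\log D))(1+[D])$, and hence that
$i^*c(T_X(-\log D))=c(T_D)$. Thus
\begin{equation}\label{eq:Escalar}
 \varepsilon^X-\varepsilon^{X/D,\log}
 =\frac1{48}\int_D\bigl((1-d)\,c_{d-1}(D)-2(c_1(D)+\nu)\,c_{d-2}(D)\bigr).
\end{equation}
The contributions are $\sC$ multiplied by \eqref{eq:E0} and, for $k=0$,
by \eqref{eq:Escalar}.

All four contributions depend only on $(D,N)$. Let $E_k$ be their sum,
with the coefficients prescribed by \eqref{eq:L}. The only infinite sum
is that of \eqref{eq:E1} over $m$. For $m\ge2$, each monomial of the
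$m$th term contains some $v_m^c$ or $s_m^c$, so this sum is finite in
every coefficient.
\end{proof}

We define
\begin{equation}\label{eq:def}
 \Delta L_k^{D,N}=\sR E_k,\qquad
 L_k^{X/D}=L_k^{X/D,\log}+\Delta L_k^{D,N}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:two}
\leavevmode
\begin{enumerate}
\item[(a)] $\partial^{\bs}_m(\gamma)\sC=\nabla_m(\gamma)\sC$ for all $m$
and $\gamma$.
\item[(b)] If $\Vir(D)$ holds, then $E_k=\sC\,\Delta L_k^{D,N}$ for all
$k\ge-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Corollary~\ref{cor:test}(b), it suffices to check each identity on
$\bT$. For the pair $(Y,D_\infty)$, (F1) and \eqref{eq:ZinS} give
$\sC\bT=Z^Y(\bu)$ and $\bT\in\sS_{Y/D_\infty}$. By \eqref{eq:nabla},
\[
 \bigl(\partial^{\bs}_m(\gamma)\sC-\nabla_m(\gamma)\sC\bigr)\bT
 =\cD_{m,\gamma}Z^Y(\bu)=0,
\]
which proves (a). If $\Vir(D)$ holds, then $L_k^{Y,\bs}(\sC\bT)=0$ by
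(F5). So \eqref{eq:local} gives $E_k\bT=-\sC L_k^{Y/D_\infty,\log}\bT$.
Since $\sC\sR\sC=\sC$, it follows that $\sC\sR E_k\bT=E_k\bT$, which
proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be connected. Part (1) holds by \eqref{eq:def}, and
$\bZ^{X/D}\in\sS_{X/D}$ is \eqref{eq:ZinS}. Assume $\Vir(D)$.
Lemma~\ref{lem:two}(a) with \eqref{eq:leibniz}, and
Lemma~\ref{lem:two}(b) with \eqref{eq:local}, give
\begin{align}
 \cD_{m,\gamma}(\sC\bF)&=\sC\bigl(P_{m,\gamma}-\partial_m(i_*\gamma)\bigr)\bF
 &&(\bF\in\Gamma_X\cH),\label{eq:intD}\\
 L_k^{X,\bs}(\sC\bF)&=\sC\,L_k^{X/D}\bF
 &&(\bF\in\sS_{X/D}).\label{eq:intL}
\end{align}
By Corollary~\ref{cor:test}(a), $\sC$ is injective on $\Gamma_X\cH$.
So \eqref{eq:intD} says that $\bF\in\sS_{X/D}$ if and only if every
$\cD_{m,\gamma}$ kills $\sC\bF$. As $L_k^{X,\bs}$ commutes with the
$\cD_{m,\gamma}$, equation \eqref{eq:intL} shows that $L_k^{X/D}$
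preserves $\sS_{X/D}$. We may therefore apply \eqref{eq:intL} twice, and
the injective map $\sC$ transfers the relations \eqref{eq:bracket} to
$\sS_{X/D}$. This proves (2). Taking $\bF=\bZ^{X/D}$ in \eqref{eq:intL}
and using (F1), we get
\[
 (L_k^XZ^X)(\bt+i_*\bs)=\sC\,L_k^{X/D}\bZ^{X/D}.
\]
The left side vanishes exactly when $L_k^XZ^X=0$, and the right side
exactly when $L_k^{X/D}\bZ^{X/D}=0$. This proves (3).

Now let $D$ have components $D_1,\ldots,D_r$, and define $L_k^{X/D}$ by
the formula in (1). Degenerating along one component at a time gives
\eqref{eq:ZinS}. Degenerating along all of them gives the first formula
of (F1), with $\Z^r$-gradings and with
$\sC=\sC_1\otimes\cdots\otimes\sC_r$. The constant term of $\sC$ is a
tensor product of injective maps, with values in power series in
disjoint sets of variables. It is thus injective, and $\sC$ has a left
inverse as before.

For $\gamma\in H^*(D_\sigma)$, the operations $\partial^{\bv}_m(\gamma)$,
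$\partial^{\bs}_m(\gamma)$, $\nabla_m(\gamma)$ and composition with
$P_{m,\gamma}$ change only the $\sigma$th factor. In particular
Lemma~\ref{lem:two}(a) holds for $\sC$. The proof of
Proposition~\ref{prop:local} did not use connectedness. In it, the
$A_j$ preserve each $H^*(D_\sigma)$, while $\sum_c\delta_c\otimes\delta^c$
and $\int_D$ are sums over the components. Hence
\eqref{eq:E1} and \eqref{eq:E2}--\eqref{eq:Escalar} split into the
corresponding expressions for the $D_\sigma$, and
\[
 E_k=\sum_\sigma\sC_1\otimes\cdots\otimes E_k^{D_\sigma,N_\sigma}
       \otimes\cdots\otimes\sC_r
    =\sC\sum_\sigma\Delta L_k^{D_\sigma,N_\sigma},
\]
where the second equality is Lemma~\ref{lem:two}(b) for each
$D_\sigma$. So \eqref{eq:intD} and \eqref{eq:intL} hold, and (2) and (3)
follow as above.
\end{proof}

\begin{cor}\label{cor:unique}
Let $D$ be connected and assume $\Vir(D)$. Then $\Delta L_k^{D,N}$ is
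the only local matrix $\Delta:\cH\to\cH$ with
$(L_k^{Y/D_\infty,\log}+\Delta)\bZ^{Y/D_\infty}=0$. In particular it
does not depend on $\sR$, and it equals the correction of \cite{GWY}.
\end{cor}

\begin{proof}
By (F5), any correction for which Theorem~\ref{thm:main}(3) holds
solves this equation. The difference of two solutions kills $\bT$, so it
is zero by Corollary~\ref{cor:test}(b).
\end{proof}

\section{Examples}\label{sec:examples}

Both values below agree with \cite[Sections~2.5 and~3.1]{GWY}.

\subsection{The string operator}
For $k=-1$ only $A=1$ occurs, so $A_1=A_2=1$, $A_3=0$ and $y_m=s_m$.
By \eqref{eq:E1}, \eqref{eq:E0} and Lemma~\ref{lem:two}(a),
\[
 E_{-1}=\Bigl(\sum_{m\ge1}\bigl(\partial^{\bv}_{m-1}(\widetilde v_m)
 +\partial^{\bs}_{m-1}(s_m)\bigr)
 +\frac1{2\hbar}\int_Y(v_0+[D_\infty]s_0)^2\Bigr)\sC.
\]
This vanishes by the string equation for $(Y,D_0)$. Thus
$\Delta L_{-1}^{D,N}=0$ for every $(D,N)$.

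\subsection{Curves}
If $D$ is a point, then $\Vir(D)$ holds by \cite{Kon}, and
$(Y,D_\infty)=(\PP^1,\mathrm{pt})$. By \cite[Theorem~3]{OP2}, the matrix
$\Delta=0$ solves the equation of Corollary~\ref{cor:unique}. Hence all
corrections vanish when $X$ is a curve.

\end{document}
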